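# Isotropic protection of macroscopic quantum coherence: a sharp energy threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A completely positive master equation is constructed that keeps every state with at most $d$ photons inside a damped cavity, with fidelity $1-\varepsilon$, for any prescribed time. It needs no knowledge of the state or its orientation, and no access to the bath. The cost is a mean photon number $\nu d/\varepsilon$ to leading order, where $\nu=1$ at zero temperature and $\nu=2$ otherwise. For large $d$ and small $\varepsilon$ this cost is optimal, even against arbitrarily fast adaptive control with noiseless ancillas. Below the threshold, the best possible persistence time is obtained in closed form.

## I. Introduction

A superposition of macroscopically distinct field states loses its coherence once about one photon has been exchanged with the environment. Kennedy and Walls [1] showed that a squeezed bath slows this process for two components, if the squeezing is suitably aligned. The many-component states produced by a Kerr medium [2] have no preferred direction. For these, D'Ariano, Fortunato and Tombesi [3] proposed an "isotropic" master equation. They found numerically that it prolongs the life of the phase distribution, and left its physical derivation open.

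Later work offers several remedies, each with a restriction. Squeezing the state itself [4] again requires a preferred direction. Photodetection feedback [5], no-knowledge feedback [6] and the recent environment-assisted scheme of Machinaga *et al.* [7] act on unknown states, but must detect the field that leaks out. The code-agnostic filter of Ref. [8] is probabilistic. Bosonic codes [9,10] and autonomous error correction [11–13] need no access to the bath, but the cavity then holds a codeword instead of the original superposition. The control limits of Ref. [14] concern a known target state and depend on the strength of the control.

This paper asks how long an unknown state can itself remain in the cavity when the bath is inaccessible. The uncontrolled dynamics is

$$\mathcal L_0=\kappa(N+1)\mathcal D[a]+\kappa N\,\mathcal D[a^\dagger],\qquad \mathcal D[c]\rho=c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}. \tag{1}$$

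A *protocol* adds arbitrary instantaneous channels, called pulses, on the cavity and a noiseless ancilla. The ancilla is arbitrary, and its initial state does not depend on the input. Pulses act at finitely many fixed times and at Poisson times, with piecewise constant rate and channel. Adaptive control is included, since the ancilla can store measurement results.

Let $\mathcal H_d$ be the span of $|0\rangle,\dots,|d\rangle$, with $d\ge1$. For every pure initial state $\Psi$ of $\mathcal H_d$ and a reference system, the requirement is

$$F(t)\equiv\langle\Psi|\rho(t)|\Psi\rangle\ge1-\varepsilon,\qquad \mathrm{Tr}[\hat n\rho(t)]\le E,\qquad 0\le t\le T. \tag{2}$$

The first condition keeps the whole Wigner function, fringes included, within $4\sqrt\varepsilon/\pi$ of its initial value at all times. The *persistence time* $T_*$ is the supremum of $T$ over all protocols. Put $\Gamma=\kappa(2N+1)$, with $\nu=1$ if $N=0$ and $\nu=2$ if $N>0$.

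**Theorem.** *(a) If $\varepsilon\le1/10$, $E\ge N$ and $E>\nu d\,(2+1/\varepsilon)$, then $T_*=\infty$. Every $T$ is reached by one initial pulse followed by a time-independent master equation for the cavity alone.*

*(b) Fix $N$. Let $d\to\infty$ and $\varepsilon\to0$, with $E\ge d$ and $\varepsilon E/(\nu d)\to\lambda\in[0,1)$. Then*

$$\frac{\Gamma d}{\varepsilon}\,T_*\;\longrightarrow\;\tau(\lambda)\equiv\int_0^1\frac{dx}{(1-\sqrt{\lambda x})^2}=\frac2\lambda\left[\frac{\sqrt\lambda}{1-\sqrt\lambda}+\ln(1-\sqrt\lambda)\right], \tag{3}$$

*where $\tau(0)=1$.*

Several ingredients are borrowed: the Knill–Laflamme recovery [9], its application at a high rate [11–13], and the link between correctability and the information held by the environment [15]. Faint, highly excited admixtures have also been used in phase estimation [16]. To my knowledge, the codes below, which lie arbitrarily close to the unencoded states, and the law (3) are new.

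Section II constructs the master equation and proves (a). Section III proves (b). Section IV discusses the result and its limitations.

## II. The master equation

With $\kappa=2\gamma$, the equation of Ref. [3] reads

$$\dot\rho=\mathcal L_0\rho-2\kappa M\,\mathcal D[\sqrt{\hat n+1}\,]\rho ,$$

and phase squeezing corresponds to $M>0$. For that sign it does not preserve positivity. Starting from $(|0\rangle+|2\rangle)/\sqrt2$, the population of $(|0\rangle-|2\rangle)/\sqrt2$ is zero and has derivative $-\kappa M(\sqrt3-1)^2/2$. A different mechanism is therefore needed.

The bath distinguishes the components of a superposition through their mean field. Give a component of amplitude $\alpha$ a counterweight of small probability $w$, at amplitude about $-\alpha/w$. The mean field then vanishes, at a cost of $w$ in fidelity and $|\alpha|^2/w$ in photons. A thermal bath also senses $a^2$, and cancelling that moment doubles the cost. The following construction does this for all states at once.

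*The code.* Let $\Pi_d$ project onto $\mathcal H_d$, and put $q=2d+2$. Choose

$$0<w\le\tfrac1{10},\qquad 0\le s\le1,\qquad E>\nu d\left[2+\frac{(1-s)^2}{w}\right]. \tag{4}$$

We construct an isometry $V$ from $\mathcal H_d$ into a finite part of Fock space such that, for some $\bar w\le w$,

$$\Pi_dV=\sqrt{1-\bar w}\;\mathbb 1,\qquad V^\dagger aV=A\equiv(1-\bar w)\,s\,\Pi_da\Pi_d,\qquad V^\dagger\hat nV=E, \tag{5}$$

and also $V^\dagger a^2V=A^2$ if $N>0$. Take

$$V|n\rangle=\sqrt{1-\bar w}\,|n\rangle+\sum_{j=1}^3\sqrt{w_j}\left(\cos\phi_{jn}|L_{jn}+n\rangle+\sin\phi_{jn}|L'_{jn}+n\rangle\right),$$

where $\bar w=w_1+w_2+w_3$ and the offsets $L,L'$ are positive multiples of $q$. Since $q\ge d+3$, the operators $a$ and $a^2$ connect only terms with equal offsets. Also, $V^\dagger\hat nV$ is diagonal. Each of the three tails enforces one condition.

The first tail uses offsets $H$ and $H+q$ for all $n$, where $H$ is the least positive multiple of $q$ with $H\ge(1-s)^2d/w_1^2$. It contributes $w_1v_{n-1}^{T}Cv_n$ to $\langle n-1|V^\dagger aV|n\rangle$. Here $v_n=(\cos\phi_{1n},\sin\phi_{1n})$, and $C$ is diagonal with entries at least $\sqrt H$.

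As $v_n$ turns, this contribution takes every value of modulus up to $w_1\sqrt H\ge(1-s)\sqrt d$. The required value is $-(1-\bar w)(1-s)\sqrt n$, so the angles can be chosen one after another. The low part and the first tail together carry at most

$$E_1\equiv d+w_1(H+q+d)\le d\left[2+(1-s)^2/w_1\right]$$

photons.

The second tail is absent if $N=0$. For $N>0$, the discrepancy left in each element $\langle n-2|V^\dagger a^2V|n\rangle$ is at most $E_1$. Take $w_2\le w_1$, and let $H'$ be the least multiple of $q$ with $H'\ge E_1/w_2$, so that $H'>H+q$. Use offsets $H',H'+q$ for even $n$ and $H'+2q,H'+3q$ for odd $n$.

This tail leaves $V^\dagger aV$ unchanged. Its contribution to $\langle n-2|V^\dagger a^2V|n\rangle$ takes every value of modulus up to $w_2H'\ge E_1$, so successive choices of angle remove the discrepancy. It carries at most $E_1+w_2(4q+d)$ photons.

The third tail gives each $n$ two offsets of its own, above those already used, and so affects neither $a$ nor $a^2$. Choose $w_1$ close to $w$ and $w_2$ small. Then fix the lower offsets and take $w_3$ small. By (4), every codeword has fewer than $E$ photons when $\phi_{3n}=0$. With large enough upper offsets, it has more than $E$ when $\phi_{3n}=\pi/2$. An intermediate angle gives exactly $E$. The bounds used here do not depend on the angles of the first two tails, which can therefore be set once $\bar w$ is known.

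*The reservoir.* Define

$$S_1=(E-A^\dagger A)^{1/2},\qquad S_2=(E+1-AA^\dagger)^{1/2},$$

$$V_1=(aV-VA)S_1^{-1},\qquad V_2=(a^\dagger V-VA^\dagger)S_2^{-1},$$

omitting $V_2$ if $N=0$. The conditions on $V$ make $V,V_1,V_2$ isometries with orthogonal ranges. Let $\Pi_\perp$ project onto the complement of these ranges, and define the channel

$$\mathcal R\rho=V\Big[V^\dagger\rho V+\sum_jV_j^\dagger\rho V_j+\mathrm{Tr}(\Pi_\perp\rho)\,|0\rangle\langle0|\Big]V^\dagger .$$

The proposed master equation is

$$\boxed{\;\dot\rho=\mathcal L\rho\equiv\mathcal L_0\rho+R\,(\mathcal R\rho-\rho)\;} \tag{6}$$

It has Lindblad form, and describes pulses $\mathcal R$ arriving at Poisson rate $R$. Each pulse sets $\langle\hat n\rangle$ to $E$, and between pulses $\langle\hat n\rangle$ relaxes towards $N$. The energy condition in (2) thus holds whenever $E\ge N$.

Inserting $aV=VA+V_1S_1$ and $a^\dagger V=VA^\dagger+V_2S_2$ gives $\mathcal R\mathcal L_0(V\rho V^\dagger)=V(\mathcal L_s\rho)V^\dagger$, with

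$$\mathcal L_s=\kappa(N+1)\big(\mathcal D[A]+\mathcal D[S_1-\sqrt E\,]\big)+\kappa N\big(\mathcal D[A^\dagger]+\mathcal D[S_2-\sqrt{E+1}\,]\big). \tag{7}$$

Subtracting a real constant from a Hermitian jump operator does not change its dissipator. Note that $\mathcal L_s$ vanishes at $s=0$.

To control finite $R$, put $\sigma_t=V(e^{t\mathcal L_s}\rho_0)V^\dagger$ and $\Delta_t=(1-\mathcal R)\mathcal L_0\sigma_t$. Since $\mathcal R^2=\mathcal R$, we have $\mathcal R\Delta_t=0$, and therefore

$$(\partial_t-\mathcal L)(\sigma_t+\Delta_t/R)=(\dot\Delta_t-\mathcal L_0\Delta_t)/R .$$

Let $n_*$ be the highest Fock level in the code, and put $G=2\Gamma(n_*+2)$. In trace norm, $\mathcal L_0$ is bounded by $G$ on operators with at most $n_*+1$ photons. Hence $\|\Delta_t\|_1\le2G$, while $\|\dot\Delta_t\|_1$ and $\|\mathcal L_0\Delta_t\|_1$ are at most $2G^2$. Duhamel's formula gives

$$\|e^{t\mathcal L}\sigma_0-\sigma_t\|_1\le4G(1+Gt)/R , \tag{8}$$

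with or without a reference system.

Now take $s=0$ and apply $V$ as the initial pulse. By (5) and (8),

$$F(t)\ge1-w-4G(1+Gt)/R. \tag{9}$$

Under the hypotheses of (a), some $w<\varepsilon$ satisfies (4). For any $T$, a finite $R$ then gives (2). This proves (a).

The initial pulse can be dropped at the price of a factor two in the error. The first Poisson pulse arrives after a mean time $1/R$, during which the state moves by at most $G/R$ on average. Since $\mathcal R\rho_0\ge(1-\bar w)V\rho_0V^\dagger$, Eq. (6) alone gives $F(t)\ge1-2w-5G(1+Gt)/R$.

The protection is exactly isotropic. Equation (6) commutes with phase rotations by $2\pi/q$, so it connects $|n\rangle\langle n'|$ to $|m\rangle\langle m'|$ only if $m-m'\equiv n-n'\pmod q$. Within $\mathcal H_d$ this forces $m-m'=n-n'$, because $q>2d$. Thus $F(t)$ does not depend on the orientation of the state.

The Kerr superpositions of Refs. [2,3] have a Poisson tail, of weight $\zeta$ say, beyond $d$ photons. The triangle inequality for $\sqrt{1-F}$ gives them $\sqrt{1-F}\le\sqrt\varepsilon+2\sqrt\zeta$, whatever the number of components.

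## III. Persistence of coherence

Below the threshold the counterweight can only be partial. It should also become lighter with time, as irreversible errors use up the allowance $\varepsilon$.

Let $0<\lambda<1$, and fix an integer $J$. In stage $j=1,\dots,J-1$, run (6) with tail weight $w^{(j)}$ and parameter $s_j$ for a time $t_j$, where

$$w^{(j)}=\varepsilon\Big(1-\frac jJ\Big),\qquad s_j=1-\sqrt{w^{(j)}\Big(\frac E{\nu d}-3\Big)},\qquad t_j=\frac{\varepsilon}{J\,\Gamma d\,(1+d/E)\,s_j^2}.$$

Condition (4) holds sufficiently far along the limit in (b). Between stages, apply $\mathcal R$ and transfer the state to the next code.

The sum of $c^\dagger c$ over the jump operators of (7) is diagonal in $n$ and at most $\Gamma s^2d(1+d/E)$. Keeping only the no-jump term, the fidelity under (7) is at least $1-j\varepsilon/J$ throughout stage $j$. By (5) and (8), as $R\to\infty$ the cavity fidelity is at least

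$$(1-w^{(j)})(1-j\varepsilon/J)>1-\varepsilon .$$

Finite rates therefore suffice. The quantity $\Gamma d\sum_jt_j/\varepsilon$ tends to a Riemann sum for $\tau(\lambda)$. Letting $J\to\infty$ gives $\liminf\Gamma dT_*/\varepsilon\ge\tau(\lambda)$. For $\lambda=0$ no control is needed, because (1) gives $F(t)\ge e^{-(\Gamma d+\kappa N)t}$.

It remains to show that no protocol does better. Consider any protocol satisfying (2), with $\varepsilon<1/16$.

*Test states.* Write $a=X+iY$, so that $X^2+Y^2=\hat n+\frac12$. Let $\alpha$ be the largest value of $\langle X\rangle$ on $\mathcal H_d$. Then $\alpha^2\le d$, and the uniform superposition of the top $\lceil\sqrt d\,\rceil$ Fock states shows that $\alpha^2/d\to1$.

Fix $Q\in\{X,Y\}$. Choose $\psi_\pm\in\mathcal H_d$ with $\langle Q\rangle=\pm\alpha$, and let $\psi_0$ be the vacuum. For $N>0$, put $\theta=\varepsilon^{1/3}$ and let $E_Q(t)$ be the value of $\langle Q^2\rangle$ at time $t$ for the input $\psi_0$. For $N=0$, put $\theta=0$ and $E_Q=E+\frac12$. In both cases

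$$\tfrac12(E_X+E_Y)\le(E+\tfrac12)/\nu . \tag{10}$$

*Information lost to the environment.* Let $\{K_m\}$ be a Kraus representation of the channel from the input to the cavity and ancilla at time $t$. Sums over $m$ may be integrals. Write $K_m\psi_i=\sqrt{p_{im}}\,l_{im}$ with unit vectors $l_{im}$, and put $B_{ij}=\sum_m\sqrt{p_{im}p_{jm}}$. Define

$$\ell_Q(t)=\tfrac12\sup\big[(1-B_{+-})+\theta(1-B_{+0})+\theta(1-B_{-0})\big], \tag{11}$$

with the supremum over all representations. By the Cauchy–Schwarz inequality, composing with the Kraus operators of a further channel cannot increase any $B_{ij}$. So $\ell_Q$ is nonnegative and nondecreasing.

*The fidelity constraint.* Let $\delta_{im}$ be the infidelity of the cavity part of $l_{im}$ with $\psi_i$. Apply (2) to $(|0\rangle\psi_i+|1\rangle\psi_j)/\sqrt2$, where the first factor is the reference. Suppressing the index $m$,

$$1-\varepsilon\le\tfrac14\sum_m\Big(\sqrt{p_i(1-\delta_i)}+\sqrt{p_j(1-\delta_j)}\Big)^2\le\frac{1+B_{ij}}2-\frac12\sum_m\min(p_i,p_j)(\delta_i+\delta_j).$$

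The second step uses $(\sqrt{pf}+\sqrt{p'f'})^2\le(\sqrt p+\sqrt{p'})(\sqrt p\,f+\sqrt{p'}f')$.

In particular $B_{ij}\ge1-2\varepsilon$, so any two of the three distributions are within $2\sqrt\varepsilon$ in total variation. Put

$$\omega_m=\min(p_{+m},p_{-m},p_{0m}),\qquad u=\tfrac12\sum_m\omega_m(\delta_{+m}+\delta_{-m}),\qquad \varepsilon'=(1+2\theta)\varepsilon .$$

The expression maximized in (11), including its factor $\frac12$, is at most $\varepsilon'-u$. Hence $\ell_Q\le\varepsilon'$. Fix a time $t$ away from the fixed pulses and a small step $h$. Choose a representation that attains (11) to within $h^2$. Then

$$\sum_m\omega_m\ge1-4\sqrt\varepsilon,\qquad u\le\varepsilon,\qquad u\le\varepsilon'-\ell_Q(t)+h^2. \tag{12}$$

The error terms below are uniform in this choice. We repeatedly use $\omega_m\le p_{im}$, which bounds every $\omega$-weighted sum of photon numbers by $E$.

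*What the bath learns in one step.* Refine each outcome $m$ by a Kraus representation of $e^{h\mathcal L_0}$. Suppose the new outcome distributions for $l_{im}$ and $l_{jm}$ have overlap $b_m=\int\sqrt{PP'}$. Then $B_{ij}$ falls by at least $\sum_m\omega_m(1-b_m)$. Two representations will be used.

The first is homodyne detection. The channel is a beam splitter of transmissivity $\eta=e^{-\kappa h}$, fed with half of a two-mode squeezed vacuum. Measure the quadrature $Q$ of both environment modes. A linear combination $Z$ of the results equals $\sqrt{1-\eta}\,Q$ plus independent centred noise of variance $\eta/[4(2N+1)]$.

For any two distributions of overlap $b$, the Cauchy–Schwarz inequality gives

$$(\langle Z\rangle-\langle Z\rangle')^2\le4(1-b)(\langle Z^2\rangle+\langle Z^2\rangle').$$

Put $y=\frac12\sum_m\omega_m|\langle Q\rangle_{+m}-\langle Q\rangle_{-m}|$. Applying Cauchy–Schwarz again, now over $m$, shows that $B_{+-}$ falls by at least

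$$\frac{(1-\eta)\,y^2}{(4N+2)^{-1}+(1-\eta)(2E+1)}=2\Gamma h\,y^2\,[1-O(h)]. \tag{13}$$

The second representation is used only for $N>0$. The channel is pure loss of transmissivity $\eta/g$, followed by a quantum-limited amplifier of gain $g=1+(1-\eta)N$. In the standard Kraus representations of these two maps [17], one loss alone gives $c_1\xi^{\hat n}a$ and one gain alone gives $c_2\xi^{\hat n}a^\dagger$. Here

$$\xi=\sqrt\eta/g,\qquad c_1^2=\kappa(N+1)h+O(h^2),\qquad c_2^2=\kappa Nh+O(h^2).$$

A unitary mixing of these two operators produces the Kraus operator $c\,\xi^{\hat n}Q$, with

$$c^2=\frac{4c_1^2c_2^2}{c_1^2+c_2^2}=2\mu\Gamma h+O(h^2),\qquad \mu=\frac{2N(N+1)}{(2N+1)^2}.$$

Define

$$z_\pm^2=\sum_m\omega_m\big(\|\xi^{\hat n}Ql_{\pm m}\|-\|\xi^{\hat n}Ql_{0m}\|\big)^2,\qquad z^2=\tfrac12(z_+^2+z_-^2).$$

Since $1-b=\frac12\int(\sqrt P-\sqrt{P'})^2$, this one outcome already lowers $B_{+0}+B_{-0}$ by at least $c^2z^2$.

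Use the two representations with probabilities $1-\theta$ and $\theta$. A Poisson pulse occurs during the step with probability $O(h)$, and in that event we use only monotonicity. Therefore

$$\ell_Q(t+h)-\ell_Q(t)\ge\Gamma h\,[1-O(h)]\,\big[(1-\theta)y^2+\mu\theta^2z^2\big]-h^2. \tag{14}$$

For $N=0$, set $z_\pm=0$ and $\xi=1$ here and below.

*What a counterweight can hide.* Take $l=l_{+m}$ and $\delta=\delta_{+m}$, and put $\Pi=|\psi_+\rangle\langle\psi_+|\otimes\mathbb 1$ and $l^\perp=(1-\Pi)l$. Because $\Pi(Q-\alpha)\Pi=0$,

$$\langle Q\rangle_l-\alpha=\langle l^\perp|Ql\rangle-\alpha\delta+\langle(Q-\alpha)\Pi l|l^\perp\rangle .$$

We have $\langle Q^2\rangle_{\psi_+}\le d+\frac12$, so the last two terms together have modulus at most $r\sqrt\delta$, where $r=\sqrt{2d+1}$. Next, $(1-\xi^n)^2\le n(1-\xi)$ gives

$$|\langle l^\perp|Ql\rangle|\le\sqrt\delta\,\|\xi^{\hat n}Ql\|+\sqrt{1-\xi}\,\big(\|\sqrt{\hat n}\,l\|+\sqrt d\,\big)\|Ql\| .$$

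The last term is $O(\sqrt h)$ after summation with weights $\omega_m$. The same estimates hold for $\psi_-$. Finally,

$$\Big(\sum_m\omega_m\|\xi^{\hat n}Ql_{\pm m}\|^2\Big)^{1/2}\le\sqrt{E_Q}+z_\pm .$$

For $N>0$ this is the triangle inequality, and for $N=0$ it is the energy constraint. Summing over $m$ and using (12), we obtain

$$y+\sqrt\varepsilon\,z\ge\alpha'-\sqrt u\,\big(\sqrt{E_Q}+r\big)-O(\sqrt h),\qquad \alpha'=(1-4\sqrt\varepsilon)\,\alpha. \tag{15}$$

*Integration.* For $N>0$, the Cauchy–Schwarz inequality and $\varepsilon=\theta^3$ give

$$\Gamma\big[(1-\theta)y^2+\mu\theta^2z^2\big]\ge\Gamma'(y+\sqrt\varepsilon\,z)^2,\qquad \Gamma'=\frac{\Gamma}{(1-\theta)^{-1}+\theta/\mu}.$$

For $N=0$ the same holds with $\Gamma'=\Gamma$. Combine (12), (14) and (15), and let $h\to0$. For almost every $t$,

$$\dot\ell_Q\ge\Gamma'\Big[\alpha'-\sqrt{\varepsilon'-\ell_Q}\,\big(\sqrt{E_Q}+r\big)\Big]_+^2 ,$$

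where $[x]_+=\max(x,0)$. Now put $\ell=(\ell_X+\ell_Y)/2$. Convexity, Cauchy–Schwarz and (10) yield

$$\dot\ell\ge\Gamma'\alpha'^2\Big[1-\sqrt{\lambda'(1-\ell/\varepsilon')}\Big]_+^2,\qquad \lambda'=\frac{\varepsilon'}{\alpha'^2}\Big(\sqrt{(E+\tfrac12)/\nu}+r\Big)^2 .$$

The function $\ell$ is nondecreasing and stays in $[0,\varepsilon']$, and its jumps only shorten the time available. Whenever $\lambda'<1$, integration therefore gives the explicit bound

$$T_*\le\frac{\varepsilon'}{\Gamma'\alpha'^2}\,\tau(\lambda'). \tag{16}$$

In the limit of (b), the ratios $\varepsilon'/\varepsilon$, $\Gamma'/\Gamma$ and $\alpha'^2/d$ tend to one, and $\lambda'\to\lambda$. Thus (16) matches the lower bound, which completes the proof. ∎

## IV. Summary and conclusions

Equation (6) achieves the state-independent protection sought in Ref. [3] with a completely positive reservoir. It preserves the interference fringes as well as the phase peaks, and its persistence time can be made arbitrarily long. Unlike the schemes of Refs. [5–7], it works when the lost field cannot be detected. Unlike ordinary error correction, it leaves the original superposition in the cavity at all times.

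For macroscopic states and small errors, the threshold $E=\nu d/\varepsilon$ is sharp. Below it, no protocol gains more than the factor $\tau(\lambda)$ over the uncontrolled cavity. When $E\ll d/\varepsilon$, control gives no gain at leading order. The bound (16) is continuous in $\varepsilon$ and $E$, so it also covers continuous controls obtained as limits of protocols with converging fidelities and photon numbers.

The construction is a statement of principle. It uses Fock levels of order $d/\varepsilon^2$ and above, and very large rates $R$. The bath is assumed Markovian on all of these scales, and no laboratory implementation is proposed. The protection is in fidelity, so unbounded observables such as the mean field are not preserved. The exact threshold at fixed small $d$, and the least rate $R$ needed for a given time, remain open.
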